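\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uL}{\underline{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of large scale regularity]{A short proof of large scale regularity for the one-phase problem in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Feldman's two theorems on almost minimizers of the one-phase energy in periodic media: (1) they are Lipschitz at large scales, and (2) their flat free boundaries are Lipschitz graphs at large scales. Flatness is improved by trapping the almost minimizer between two explicit barriers. The only regularity theory we quote is linear, and the coefficients need only be measurable.
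\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-phase energy
\begin{equation}\label{e.J}
J(u,U)=\int_U \nabla u\cdot a(x)\nabla u+Q(x)^2\one_{\{u>0\}}\,dx,\qquad U\subset\R^d .
\end{equation}
The symmetric matrix field $a$ and the function $Q$ are measurable, and for some $\Lambda>1$
\begin{equation}\label{e.ell}
\Lambda^{-1}I\le a\le\Lambda I,\qquad \Lambda^{-1}\le Q\le\Lambda .
\end{equation}
Given $\beta>0$ and $0<R_0\le\infty$, a non-negative $u\in H^1(U)$ is an \emph{$(R_0,\beta)$-almost minimizer} in $U$ if
\begin{equation}\label{e.am}
J(u,B_r)\le\big(1+(r/R_0)^\beta\big)J(v,B_r)
\end{equation}
for every ball $B_r\subset U$ and every $v\in u+H^1_0(B_r)$.

When $a$ and $Q$ are $\Z^d$-periodic, the effective energy has the form \eqref{e.J} with the homogenized matrix $\bar a$ and the cell average $\langle Q^2\rangle$ as coefficients. Its half-plane solutions are the functions $(q\cdot x)_+$ with slope in
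\[
\cS=\{q\in\R^d:\ q\cdot\bar aq=\langle Q^2\rangle\}.
\]
Feldman \cite{F} proved that almost minimizers are Lipschitz above the period scale, and that closeness to a half-plane solution propagates from a large ball down to that scale. Our aim is to prove both results by a shorter route. Below, $\uL^2$ denotes the averaged $L^2$ norm.

\begin{theorem}[Large scale Lipschitz estimate]\label{t.1}
Assume \eqref{e.ell}, and let $a$ be $\Z^d$-periodic. Let $1\le R\le c(\beta)R_0$, and let $0\le u\in H^1(B_R(0))$ satisfy \eqref{e.am} in each ball $B_r(0)$, $0<r\le R$, with $v$ the $a$-harmonic replacement of $u$. Then
\[
\|\nabla u\|_{\uL^2(B_r(0))}\le C(d,\Lambda)\big(1+\|\nabla u\|_{\uL^2(B_R(0))}\big)\qquad\text{for }1\le r\le R .
\]
If $a\in C^{0,\gamma}$, this holds for $0<r\le R$ with a constant $C(d,\Lambda,\gamma,[a]_{C^{0,\gamma}})$. In particular the same bound holds for $|\nabla u(0)|$, understood as a limit of averages.
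\end{theorem}

\begin{theorem}[Flat implies large scale Lipschitz]\label{t.2}
Assume \eqref{e.ell}, and let $a$ and $Q$ be $\Z^d$-periodic. Put $\omega=\frac1{d+4}$ and $\alpha=\min\{\frac12,\beta\omega\}$. There are positive constants $\delta_0(d,\Lambda)$, $C(d,\Lambda)$ and $c(d,\Lambda,\beta)$ with the following property. Let $u$ be an $(R_0,\beta)$-almost minimizer in $B_R=B_R(0)$, where $1\le R\le cR_0$, and suppose that
\begin{equation}\label{e.flat}
|u(x)-(q_0\cdot x)_+|\le\delta R\quad\text{in }B_R,\qquad q_0\in\cS,\quad 0<\delta\le\delta_0 .
\end{equation}
Then for every $y\in\partial\{u>0\}\cap B_{R/2}$ and $1\le r\le R$,
\begin{equation}\label{e.main}
\inf_{q\in\cS}\ \sup_{x\in B_r(y)\cap B_R}\frac{|u(x)-(q\cdot(x-y))_+|}{r}
\le C\Big[\Big(\frac rR\Big)^{1/2}\delta+\Big(\frac r{R_0}\Big)^{\alpha}+r^{-\omega}\Big].
\end{equation}
Moreover, writing $\nu=q_0/|q_0|$ and $x'=x-(x\cdot\nu)\nu$, there is a $1$-Lipschitz function $\psi:\nu^\perp\to\R$ such that, inside $B_{R/2}$,
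\begin{equation}\label{e.graph}
\{x\cdot\nu>\psi(x')+C\}\subset\{u>0\}\subset\{x\cdot\nu>\psi(x')-C\}.
\end{equation}
\end{theorem}

The proof of Theorem \ref{t.2} rests on two observations. First, a strict barrier for the effective problem, once the corrector is added, nearly calibrates the oscillating energy. So $u$ obeys a comparison principle with such barriers, up to an algebraic error (Lemma \ref{l.comp}). Second, one pair of barriers is enough to improve flatness (Lemma \ref{l.improve}). We solve the linearized Neumann problem twice, using the boundary values of $u-(q\cdot x)_+$ itself. On a thin band around the free boundary we replace those values by $+C\delta$ the first time and by $-C\delta$ the second time. The band has small harmonic measure, so the two solutions almost agree in the interior, and the corresponding barriers trap $u$.

\begin{remark}
Theorem \ref{t.1} is \cite[Theorem 1.1]{F}. Theorem \ref{t.2} contains \cite[Theorem 1.2]{F}, because the right side of \eqref{e.main} is at most $C(d,\Lambda)[(r/R)^\alpha\delta_0+r^{-\omega}]$. In \cite{F} it is also assumed that $a$ and $u$ are Lipschitz, and the constants depend on their Lipschitz norms. Neither assumption is needed here, which settles the point raised in \cite[Remark 1.9]{F}.
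\end{remark}

\subsection{Literature}
The regularity theory of \eqref{e.J} begins with Alt and Caffarelli \cite{AC}. It was extended to almost minimizers by David, Engelstein and Toro \cite{DT,DET}. De Silva and Savin \cite{DS} gave a second treatment, based on De Silva's viscosity method \cite{D}. Large scale regularity in homogenization is due to Avellaneda and Lin \cite{AL}, and the scheme of iterating with an algebraic homogenization error to Armstrong and Smart \cite{AS}.

The proof in \cite{F} estimates the rate of homogenization of the energy from both sides, deduces that a regularization of $u$ almost minimizes the effective energy, and then quotes the improvement of flatness of \cite{DS}. That result is in turn proved by a Harnack inequality at the free boundary and a compactness argument. Abedin and Feldman \cite{AF} follow the same plan for two-phase minimizers, without regularity assumptions on the coefficients. Lemmas \ref{l.comp} and \ref{l.improve} replace this whole chain.

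Several of our ingredients are borrowed. Comparison of almost minimizers with strict barriers comes from \cite{DS}, and the use of barriers to reach the Neumann problem from \cite{D}. For constant coefficients, inequality \eqref{e.diff} is a version of the energy difference formulas of \cite[Section 2.1]{AF}. Adding a corrector to a barrier is Evans' perturbed test function method \cite{E}. Section \ref{s.initial} uses standard arguments, for which see \cite{G} and \cite[Section 4.2]{F}. To our knowledge the two-barrier construction of Lemma \ref{l.improve} is new.

For Theorem \ref{t.1}, the idea that the zero set of a large solution thins out geometrically is found in \cite{DT,DS}. De Philippis, Hirsch and Nahon \cite{DHN} recently gave a short and general form of it. Their hypotheses include a scale invariant second derivative estimate for the linear equation, which fails for oscillating coefficients. The proofs in \cite{F,AF} use the $C^{1,\alpha}$ estimate with correctors from \cite{AL}. We instead sum a telescoping series of replacements, as in Wang's proof of the Schauder estimates \cite{W}. This requires only the linear Lipschitz estimate.

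\section{Background results}

\subsection{Assumptions and conventions}
Condition \eqref{e.ell} is always in force. Constants $C,c>0$ are \emph{universal}, meaning that they depend only on $d$ and $\Lambda$, unless we say otherwise. We write $|p|_a^2=p\cdot a(x)p$ and $\|f\|_{\uL^p(U)}=|U|^{-1/p}\|f\|_{L^p(U)}$. When $Q$ is periodic we normalize $\langle Q^2\rangle=1$ by dividing $J$ by $\langle Q^2\rangle$. This replaces $\Lambda$ by $\Lambda^3$ and changes neither \eqref{e.am} nor $\cS$.

A non-negative $u\in H^1(U)$ is \emph{$\sigma$-minimal} in $U$ if $J(u,B)\le(1+\sigma)J(v,B)$ for all balls $B\subset U$ and $v\in u+H_0^1(B)$. In that case
\begin{equation}\label{e.add}
J(u,B)-J(v,B)\le\sigma J(u,B).
\end{equation}
An $(R_0,\beta)$-almost minimizer is $(r/R_0)^\beta$-minimal in each ball of radius $r$ in its domain.

\subsection{Linear elliptic equations}
Apart from basic facts about Sobolev spaces and harmonic functions, we use only the following results. A function $h$ is \emph{$a$-harmonic} if $\nabla\cdot(a\nabla h)=0$ weakly.

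\begin{theorem}[Caccioppoli, De Giorgi, Nash, Moser; {\cite[Chapter 8]{GT}}]\label{t.dgnm}
Let $h\in H^1(B_r)$ be $a$-harmonic. Then $h$ is continuous and, for a universal $\gamma_0\in(0,1)$,
\begin{gather}
\sup_{B_{r/2}}|h|+r\|\nabla h\|_{\uL^2(B_{r/2})}\le C\|h\|_{\uL^2(B_{3r/4})},\label{e.bdd}\\
\|\nabla h\|_{\uL^2(B_s)}\le C(r/s)^{1-\gamma_0}\|\nabla h\|_{\uL^2(B_r)}\qquad\text{for }0<s\le r.\label{e.dg}
\end{gather}
If $h\ge0$, then Harnack's inequality $\sup_{B_{3r/4}}h\le C\inf_{B_{3r/4}}h$ holds.
\end{theorem}

\begin{theorem}[Avellaneda and Lin {\cite{AL}}; see {\cite[Section 4.1]{S}}]\label{t.al}
Let $a$ be $\Z^d$-periodic and let $h\in H^1(B_r)$ be $a$-harmonic. Then
\[
\|\nabla h\|_{\uL^2(B_s)}\le K\|\nabla h\|_{\uL^2(B_r)}\qquad\text{for }1\le s\le r,
\]
with $K\ge1$ universal. If $a\in C^{0,\gamma}$, this holds for $0<s\le r$ with $K=K(d,\Lambda,\gamma,[a]_{C^{0,\gamma}})$.
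\end{theorem}

Suppose that $a$ is $\ep\Z^d$-periodic. The correctors $\chi=(\chi_1,\dots,\chi_d)$ are the periodic mean zero functions for which $x_i+\chi_i$ is $a$-harmonic. Let $G$ be the matrix whose columns are $\nabla(x_i+\chi_i)$. The columns of $aG$ are divergence free, and
\begin{equation}\label{e.corr}
\langle aG\rangle=\langle G^TaG\rangle=\bar a,\qquad \langle|G|^2\rangle\le C,\qquad |\chi|\le C\ep .
\end{equation}
See \cite[Chapter 2]{S}. The last bound and the continuity of $\chi$ follow from Theorem \ref{t.dgnm}.

Since $\Lambda^{-1}I\le\bar a\le\Lambda I$, the ellipsoid
\[
D=\{x:\ x\cdot\bar a^{-1}x<1/(4\Lambda)\}
\]
lies between $B_{1/(2\Lambda)}(0)$ and $B_{1/2}(0)$. A linear change of variables turns $\bar a$-harmonic functions in $D$ into harmonic functions in a ball. For these we need the Schauder estimate up to the boundary \cite[Chapter 6]{GT}, in rescaled form.

\begin{theorem}[Schauder]\label{t.sch}
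Let $h$ be $\bar a$-harmonic in $D$ with smooth boundary values $g$, and let $|h|\le m$. Let $x\in D$ and $0<\rho\le1$. If $|\nabla^kg|\le m\rho^{-k}$ in $B_\rho(x)$ for $0\le k\le4$, then $|\nabla^kh(x)|\le Cm\rho^{-k}$ for $0\le k\le3$.
\end{theorem}

\section{Lipschitz estimate}

We prove Theorem \ref{t.1} by following the height at the origin of the $a$-harmonic replacement, divided by the radius. While this ratio is bounded, so is the gradient. Once it is large it essentially doubles from each scale to the next, and the replacement errors become summable.

\subsection{Step 1: One replacement}
Let $h$ be the $a$-harmonic replacement of $u\ge0$ in a ball $B$, and suppose that $J(u,B)\le(1+\sigma)J(h,B)$. Then
\[
\int_B|\nabla(u-h)|_a^2=\int_B|\nabla u|_a^2-|\nabla h|_a^2\le\sigma J(h,B)+\Lambda^2|\{u=0\}\cap B| .
\]
Since $\int_B|\nabla h|_a^2\le\int_B|\nabla u|_a^2$, it follows that
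\begin{equation}\label{e.repl}
\|\nabla(u-h)\|_{\uL^2(B)}\le C\sqrt\sigma\big(1+\|\nabla u\|_{\uL^2(B)}\big)+C\|\one_{\{u=0\}}\|_{\uL^2(B)} .
\end{equation}

\subsection{Step 2: Consecutive replacements}
Let $r_k=2^{-k}R$, let $h_k\ge0$ be the replacement of $u$ in $B_{r_k}=B_{r_k}(0)$, and let $\|\cdot\|_k$ be the norm of $\uL^2(B_{r_k})$. Define
\[
b_k=1+\|\nabla u\|_k,\qquad e_k=\|\nabla(u-h_k)\|_k,\qquad z_k=\|\one_{\{u=0\}}\|_k\le1,\qquad t_k=\frac{h_k(0)}{r_k}.
\]
Put $s_k=(r_k/R_0)^{\beta/2}$, and choose $c(\beta)$ so that $\sum_ks_k\le1$. By \eqref{e.repl},
\begin{equation}\label{e.L1}
e_k\le C(s_kb_k+z_k).
\end{equation}
Poincar\'e's inequality gives $\|u-h_k\|_k\le Cr_ke_k$. By Harnack's inequality $h_k$ is comparable to $r_kt_k$ in $B_{3r_k/4}$. Since $|u-h_k|=h_k$ on $\{u=0\}$, and $\|\nabla h_k\|_{k+1}\le Ct_k$ by \eqref{e.bdd}, we get
\begin{equation}\label{e.L2}
t_kz_{k+1}\le Ce_k,\qquad b_{k+1}\le1+C(t_k+e_k).
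\end{equation}
The first of these inequalities is a variant of \cite[Lemma 3.2]{AC}.

Next, $h_{k+1}-h_k$ is the replacement of $u-h_k$ in $B_{r_{k+1}}$, so $\|\nabla(h_{k+1}-h_k)\|_{k+1}+e_{k+1}\le Ce_k$. Hence $\|h_{k+1}-h_k\|_{k+1}\le\|u-h_{k+1}\|_{k+1}+\|u-h_k\|_{k+1}\le Cr_ke_k$, and \eqref{e.bdd} yields
\begin{equation}\label{e.L3}
t_{k+1}\ge2t_k-Ce_k .
\end{equation}
Finally let $j<n$ and $r_n\ge1$. In $B_{r_n}$ write
\[
u=h_j+\sum_{k=j}^{n-2}(h_{k+1}-h_k)+(u-h_{n-1}),
\]
and apply Theorem \ref{t.al} to every term but the last. This gives
\begin{equation}\label{e.L4}
b_n\le CK\Big(b_j+\sum_{k=j}^{n-1}e_k\Big),
\end{equation}
which is also trivially true for $j=n$.

\subsection{Step 3: Summation}
Fix $n\ge1$ with $r_n\ge1$ and put $S=1+\sum_{k<n}s_kb_k$. For $k<n$ we have $e_k\le CS$ by \eqref{e.L1}. So \eqref{e.L2} and \eqref{e.L3} give, for a universal $C_0$ and all $k<n$,
\[
t_{k+1}\ge2t_k-C_0S,\qquad t_kz_{k+1}\le C_0S,\qquad b_{k+1}\le C_0(t_k+S).
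\]
Let $j$ be the first index below $n$ with $t_j\ge2C_0S$, and let $j=n$ if there is none. The third inequality shows that $b_j\le b_0+CS$. For $j\le k<n$ the first shows that $t_k-C_0S\ge2^{k-j}C_0S$, and then the second gives $z_{k+1}\le2^{j-k}$. Thus $\sum_{k=j}^{n-1}z_k\le3$, and $\sum_{k=j}^{n-1}e_k\le CS$ by \eqref{e.L1}. Now \eqref{e.L4} becomes
\[
b_n\le CK\Big(b_0+\sum_{k<n}s_kb_k\Big).
\]
Since $\sum_k s_k\le1$, the discrete Gronwall inequality gives $b_n\le CKe^{CK}b_0$ whenever $r_n\ge1$. Intermediate radii cost a factor $2^{d/2}$. The restriction $r_n\ge1$ came only from Theorem \ref{t.al}, so it can be dropped when $a\in C^{0,\gamma}$. This proves Theorem \ref{t.1}. \qed

\section{Initial free boundary regularity}\label{s.initial}

\subsection{Non-degeneracy}
This subsection uses ellipticity only.

\begin{lemma}[Energy and oscillation]\label{l.basic}
There is a universal $\bar\sigma\in(0,1]$ such that every $\bar\sigma$-minimal $u$ in $B_r$ is continuous and satisfies
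\[
\textup{(a)}\ \ J(u,B_{r/2})\le\frac C{r^2}\int_{B_r}u^2,\qquad\qquad
\textup{(b)}\ \ \osc_{B_{r/2}}u\le Cr\big(1+\|\nabla u\|_{\uL^2(B_r)}\big).
\]
\end{lemma}

\begin{proof}
(a) For $s<t\le r$ let $\zeta$ be a cutoff equal to $1$ on $B_s$ and $0$ on $\partial B_t$. Comparison with $(1-\zeta)u$ gives $J(u,B_t)\le4J(u,B_t\setminus B_s)+C(t-s)^{-2}\int_{B_r}u^2$, that is,
\[
J(u,B_s)\le\frac34J(u,B_t)+\frac C{(t-s)^2}\int_{B_r}u^2 .
\]
Iterate along the radii $r(1-\frac12(\frac9{10})^i)$, $i\ge0$. The errors are summable since $\frac34(\frac{10}9)^2<1$.

(b) For $y\in B_{r/2}$ and $\rho\le r/2$ put $b(\rho)=1+\|\nabla u\|_{\uL^2(B_\rho(y))}$. By \eqref{e.dg} and \eqref{e.repl},
\[
b(\theta\rho)\le C\big(\theta^{\gamma_0-1}+\theta^{-d/2}\sqrt{\bar\sigma}\big)b(\rho)+C\theta^{-d/2}\qquad\text{for }0<\theta<1.
\]
Fix $\theta$, and then $\bar\sigma$, so that the factor multiplying $b(\rho)$ is at most $\theta^{\gamma_0/2-1}$. Iteration gives $b(\rho)\le C(r/\rho)^{1-\gamma_0/2}b(r/2)$. Morrey's Dirichlet growth theorem now gives (b) and local H\"older continuity.
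\end{proof}

\begin{lemma}[Non-degeneracy]\label{l.nd}
If $u$ is $\bar\sigma$-minimal in $B_r(x)$ and $x\in\overline{\{u>0\}}$, then
\[
J(u,B_r(x))\ge cr^d\qquad\text{and}\qquad\sup_{B_r(x)}u\ge cr .
\]
\end{lemma}

\begin{proof}
Moving $x$ slightly and halving $r$, we may assume that $u(x)>0$. Center all balls at $x$ and let $m(\rho)=J(u,B_\rho)/|B_\rho|$. The set $\{u>0\}$ fills a fraction at most $\Lambda^2m(\rho)$ of $B_\rho$. If $\Lambda^2m(\rho)\le\frac12$, the Sobolev--Poincar\'e inequality gives $\|u\|^2_{\uL^p(B_\rho)}\le C\rho^2m(\rho)$ for $p=2+\frac2d$. Then Lemma \ref{l.basic}(a) and H\"older's inequality give
\[
m(\rho/2)\le C\rho^{-2}\|u\|^2_{\uL^2(B_\rho)}\le Cm(\rho)^{1+\frac1{d+1}} .
\]
So $m(2^{-k}r)\to0$ if $m(r)$ is below a universal threshold. But $u>0$ near $x$, so $m(\rho)\ge\Lambda^{-2}$ for small $\rho$. This proves the first bound. The second follows from the first, applied in $B_{r/2}$, and Lemma \ref{l.basic}(a).
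\end{proof}

\begin{corollary}\label{c.nd}
There is a universal $N$ with the following property. Let $\ell$ be affine with slope in $\cS$, and let $x\in\overline{\{u>0\}}$. If $u$ is $\bar\sigma$-minimal and $|u-\ell_+|\le\kappa$ in $B_{N\kappa}(x)$, then $|u(x)-\ell(x)|\le C\kappa$.
\end{corollary}

\begin{proof}
For $N$ large, Lemma \ref{l.nd} gives a point of $B_{N\kappa}(x)$ where $u>\kappa$, and hence $\ell>0$. Thus $\ell(x)\ge-C\kappa$.
\end{proof}

\subsection{Period cells meeting the free boundary}\label{s.cells}
From here through Lemma \ref{l.improve} we work in $B_1=B_1(0)$ under the following hypotheses:
\begin{equation}\tag{H}\label{e.H}
\begin{gathered}
\text{$a$ and $Q$ are $\ep\Z^d$-periodic with $\ep\le\tfrac14$;}\qquad
\text{$u$ is $\sigma$-minimal in $B_1$ with $\sigma\le\bar\sigma$;}\\
\|\nabla u\|_{\uL^2(B_1)}\le L;\qquad |u(x)-u(y)|\le L(|x-y|+\ep)\ \text{ in }B_1.
\end{gathered}
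\end{equation}
Constants may now depend on $L$, which will be universal in the application. A \emph{cell} is a cube $\ep(k+[0,1]^d)$ with $k\in\Z^d$. By \eqref{e.add},
\begin{equation}\label{e.add2}
J(u,B_1)-J(v,B_1)\le C\sigma\qquad\text{for all }v\in u+H^1_0(B_1).
\end{equation}

\begin{lemma}[Cell count]\label{l.cells}
Under \eqref{e.H}, the cells that meet $\partial\{u>0\}\cap B_{1/2}$ have total measure at most $C(\sigma+\ep)$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_1)$ be a cutoff equal to $1$ on $B_{3/4}$, and let $v=(u-2L\ep\zeta)_+$. The energy density of $v$ vanishes a.e.\ on $Z=\{u\le2L\ep\zeta\}$. Elsewhere it exceeds that of $u$ by at most $C\ep(1+|\nabla u|)$. So \eqref{e.add2} gives $J(u,Z)\le C(\sigma+\ep)$. In each cell in question pick a point $x\in\partial\{u>0\}\cap B_{1/2}$. The balls $B_\ep(x)$ lie in $Z$ and have bounded overlap, and each carries energy at least $c\ep^d$ by Lemma \ref{l.nd}.
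\end{proof}

\section{Comparison with homogenized barriers}

The next lemma is our only homogenization result. It is to be read with the upper signs throughout, for a supersolution $P$ of the effective problem, or with the lower signs throughout, for a subsolution.

\begin{lemma}[Comparison]\label{l.comp}
For each $M\ge1$ there is $c_M>0$ with the following property. Assume \eqref{e.H}, and let $0<\mu\le1$ satisfy $\sigma+\ep\le c_M\mu^{d+4}$. Let $P\in C^3(\overline D)$ satisfy $|\nabla^kP|\le M\mu^{1-k}$ for $k=1,2,3$, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pm(u-P_+)\le0$ on $\partial D$;
\item $\pm\,\bar a:\nabla^2P\le-\mu$ in $D$;
\item $\pm(\nabla P\cdot\bar a\nabla P-1)\le0$ at the points of $D$ where exactly one of $u$ and $P$ is positive.
\end{enumerate}
Then $\pm(u-P_+)\le4\mu$ in $D$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$.

1. (The competitor) For $s\in[\mu,2\mu]$ define
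\[
\tilde P=P+\chi\cdot\nabla P\pm s,\qquad F=\nabla\tilde P=G\nabla P+O(\ep/\mu).
\]
If $c_M$ is small, then $0\le\pm(\tilde P-P)\le3\mu$. On a cell contained in $D$ the oscillation of $\tilde P$ is at most $C\ep$, so the cell meets $\{\tilde P=0\}$ only for $s$ in an interval of length $C\ep$. By averaging we can fix $s$ so that
\begin{equation}\label{e.s}
\text{the cells in $D$ that meet $\{\tilde P=0\}$ have total measure at most $C\ep/\mu$.}
\end{equation}
Let $\phi=(\pm(u-\tilde P_+))_+$ in $D$ and $\phi=0$ outside $D$. By (i), $\phi$ is continuous and belongs to $H_0^1(D)$. By \eqref{e.H} and \eqref{e.corr},
\begin{equation}\label{e.phi}
0\le\phi\le C,\qquad\|\nabla\phi\|_{L^2}\le C,\qquad|\phi(x)-\phi(y)|\le C(|x-y|+\ep)\ \text{ in }\R^d.
\end{equation}
It suffices to show that $\phi\le\mu$.

Our competitor is $v=u\mp\phi$. In $D$ it equals $\min\{u,\tilde P_+\}$ for the upper sign and $\max\{u,\tilde P_+\}$ for the lower sign. Thus $\one_{\{u>0\}}-\one_{\{v>0\}}=\pm\one_A$, where $A=D\cap\{\tilde P\le0<u\}$ or $A=D\cap\{u=0<\tilde P\}$ respectively. Since $\pm(\tilde P-P)\ge0$, condition (iii) applies at every point of $A$.

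2. (Calibration) Every non-negative $w\in H^1(D)$ satisfies, almost everywhere,
\[
|\nabla w|_a^2+Q^2\one_{\{w>0\}}
=|\nabla w-F|_a^2\one_{\{w>0\}}+2aF\cdot\nabla w+(Q^2-|F|_a^2)\one_{\{w>0\}} .
\]
Where $v\ne u$ we have $v=\tilde P_+$, so there the first term on the right vanishes for $w=v$. Subtracting the identities for $u$ and $v$ and using \eqref{e.add2}, we obtain
\begin{equation}\label{e.diff}
C\sigma\ge J(u,B_1)-J(v,B_1)\ge\pm2\int_DaF\cdot\nabla\phi\ \pm\int_A(Q^2-|F|_a^2).
\end{equation}

3. (The bulk term) Test the $i$-th column of $aG$, which is divergence free, with $\phi\,\partial_iP$ and sum over $i$. This gives
\[
\int_DaG\nabla P\cdot\nabla\phi=-\int_DaG:\phi\nabla^2P .
\]
By \eqref{e.phi} the function $\phi\nabla^2P$, extended by zero, oscillates by at most $C\ep/\mu^2$ on each cell. So we may replace $aG$ on the right by its cell average $\bar a$, at a cost $C\ep/\mu^2$. Replacing $G\nabla P$ on the left by $F$ costs $C\ep/\mu$. By (ii),
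\[
\pm\int_DaF\cdot\nabla\phi\ge\mu\int_D\phi-C\ep/\mu^2 .
\]

4. (The free boundary term) Let $\square$ be a cell contained in $A$, and let $p$ be the value of $\nabla P$ at its center. Then $|F-Gp|\le C(1+|G|)\ep/\mu$ on $\square$. By \eqref{e.corr} and (iii),
\[
\pm\frac1{|\square|}\int_\square(Q^2-|F|_a^2)\ge\pm(1-p\cdot\bar ap)-C\ep/\mu\ge-C\ep/\mu .
\]
Any other cell that meets $A$ either meets $\partial D$, or lies in $D$ and meets $\partial\{u>0\}$ or $\{\tilde P=0\}$. By Lemma \ref{l.cells} and \eqref{e.s}, these cells have total measure at most $C(\sigma+\ep/\mu)$. Each contributes at least $-C|\square|$, because $|F|\le C(1+|G|)$. Hence
\[
\pm\int_A(Q^2-|F|_a^2)\ge-C(\sigma+\ep/\mu).
\]

5. (Conclusion) Inserting the last two steps in \eqref{e.diff} gives
\[
\mu\int_D\phi\le C(\sigma+\ep/\mu^2)\le Cc_M\mu^{d+2}.
\]
If $\phi>\mu$ at some point, then \eqref{e.phi} and $\ep\le c_M\mu$ give $\phi\ge\mu/2$ on a ball of radius $c\mu$. The left side is then at least $c\mu^{d+2}$, which is impossible for $c_M$ small.
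\end{proof}

\section{Flat free boundaries are Lipschitz at large scales}

We first prove the one step improvement of flatness, and then iterate it.

\begin{lemma}[Improvement of flatness]\label{l.improve}
There are $\eta,\bar\delta\in(0,1)$ and $C_*\ge1$, depending only on $d$, $\Lambda$ and $L$, with the following property. Assume \eqref{e.H} and $0\in\partial\{u>0\}$. Suppose that $q\in\cS$ and
\[
|u-(q\cdot x)_+|\le\delta\ \text{ in }B_1,\qquad C_*(\sigma+\ep)^{\omega}\le\delta\le\bar\delta .
\]
Then there is $q'\in\cS$ such that $|q'-q|\le C\delta$ and $|u-(q'\cdot x)_+|\le\eta^{3/2}\delta$ in $B_\eta$.
\end{lemma}

\begin{proof}
Put $\ell(x)=q\cdot x$, $\tau=\eta^2$ and $\mu=\tau\delta$. The constants $C,C_1,C_2,C_3$ below do not depend on $\eta$. We take $\eta$ small, and then $\bar\delta$ small and $C_*$ large in terms of $\eta$. Since
\begin{equation}\label{e.small}
\sigma+\ep\le(\tau C_*)^{-d-4}\mu^{d+4},
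\end{equation}
we may assume that $\ep\le\mu$. By flatness and Corollary \ref{c.nd} there is $C_1\ge1$ with
\begin{equation}\label{e.trap}
(\ell-C_1\delta)_+\le u\le(\ell+C_1\delta)_+\qquad\text{in }\overline D .
\end{equation}

1. (Two solutions of the Neumann problem) Let $w$ be the mollification of $u-\ell_+$ at scale $\mu$. By flatness and \eqref{e.H}, in $B_{3/4}$ we have
\[
|w|\le\delta,\qquad|\nabla^kw|\le C\delta\mu^{-k}\ \ (k\le4),\qquad|u-\ell_+-w|\le C_2\mu .
\]
The map $x\mapsto x-2\ell(x)\bar aq$ is the orthogonal reflection across $\{\ell=0\}$ for the inner product $x\cdot\bar a^{-1}y$. It preserves $D$ and $\bar a$-harmonicity. Call a function \emph{even} if it is invariant under this map. Fix a smooth $\xi:\R\to[0,1]$ with $\xi=1$ on $[-1,1]$ and $\xi=0$ outside $[-2,2]$. Let $g^\pm$ be the even functions on $\frac32D$ given by
\[
g^\pm=\big(1-\xi(\ell/\tau)\big)w\pm C_1\delta\,\xi(\ell/\tau)\qquad\text{where }\ell\ge0 .
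\]
They are constant on $\{|\ell|\le\tau\}$, hence smooth, and $|\nabla^kg^\pm|\le C\delta\mu^{-k}$ for $k\le4$.

Let $h^\pm$ be $\bar a$-harmonic in $D$ with boundary values $g^\pm$. These functions are even, so $\bar aq\cdot\nabla h^\pm=0$ on $\{\ell=0\}$. Theorem \ref{t.sch} with $\rho=\mu$ gives
\begin{equation}\label{e.h1}
|\nabla^kh^\pm|\le C\delta\mu^{-k}\qquad\text{in }D,\quad0\le k\le3 .
\end{equation}
Where $|\ell|\le\tau/2$ we may take $\rho=c\tau$ instead, and find $|\nabla^kh^\pm|\le C\delta\tau^{-k}$. Integrating from $\{\ell=0\}$ in the direction $\bar aq$, we get
\begin{equation}\label{e.h2}
|\nabla h^\pm|\le C\delta\tau^{-1},\qquad|\bar aq\cdot\nabla h^\pm|\le C\delta\tau^{-2}|\ell|\qquad\text{in }D\cap\{|\ell|\le\tau/2\}.
\end{equation}
On $\partial D$ we have $0\le g^+-g^-\le2C_1\delta\one_{\{|\ell|\le2\tau\}}$, and the band $\partial D\cap\{|\ell|\le2\tau\}$ has area at most $C\tau$. The Poisson formula therefore gives
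\begin{equation}\label{e.h3}
0\le h^+-h^-\le C\tau\delta=C\mu\qquad\text{in }\tfrac12D .
\end{equation}

2. (The barriers) Choose $C_3$ so that $C_3-\ell-\ell^2\ge C_2$ in $\overline D$, and define
\[
P^\pm=\ell+h^\pm\pm\mu(C_3-\ell-\ell^2).
\]
Then $|P^\pm-\ell|\le C\delta$. We check the hypotheses of Lemma \ref{l.comp}. The derivative bounds hold with $M=C/\tau$ by \eqref{e.h1}. By \eqref{e.small}, $\sigma+\ep\le c_M\mu^{d+4}$ once $C_*$ is large.

For (i), consider a point of $\partial D$. If $\ell\ge0$, then $g^-\le w\le g^+$, so
\[
P^-\le\ell+w-C_2\mu\le u\le\ell+w+C_2\mu\le P^+ .
\]
If $-\tau\le\ell<0$, then $g^\pm=\pm C_1\delta$ and we use \eqref{e.trap}. If $\ell<-\tau$, then $u=(P^\pm)_+=0$, because $C\delta\le\tau$.

For (ii), $\bar a:\nabla^2(\ell^2)=2q\cdot\bar aq=2$, so $\pm\bar a:\nabla^2P^\pm=-2\mu$.

For (iii), a point where exactly one of $u$ and $P^\pm$ is positive has $|\ell|\le C\delta\le\tau/2$, by \eqref{e.trap}. Since $\nabla P^\pm=q+\nabla h^\pm\mp\mu(1+2\ell)q$, at such a point \eqref{e.h2} gives
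\[
\nabla P^\pm\cdot\bar a\nabla P^\pm=1\mp2\tau\delta+O(\delta^2\tau^{-2}).
\]
So (iii) holds when $\bar\delta\le c\tau^3$.

Lemma \ref{l.comp} now yields $(P^-)_+-4\mu\le u\le(P^+)_++4\mu$ in $D$. Together with \eqref{e.h3}, this gives
\begin{equation}\label{e.lin}
|u-(\ell+h^+)_+|\le C\mu=C\eta^2\delta\qquad\text{in }\tfrac12D .
\end{equation}

3. (Taylor expansion) Interior estimates give $|\nabla h^+|+|\nabla^2h^+|\le C\delta$ in $\frac12D$. The vector $p=\nabla h^+(0)$ satisfies $p\cdot\bar aq=0$. Hence
\[
q'=\frac{q+p}{(1+p\cdot\bar ap)^{1/2}}\in\cS,\qquad|q'-q-p|\le C\delta^2,\qquad|q'-q|\le C\delta .
\]
As $B_\eta\subset\frac12D$ and $\delta\le\eta^2$, estimate \eqref{e.lin} implies
\[
|u-(h^+(0)+q'\cdot x)_+|\le C\eta^2\delta\qquad\text{in }B_\eta .
\]
Corollary \ref{c.nd}, applied at the free boundary point $0$, gives $|h^+(0)|\le C\eta^2\delta$. Therefore $|u-(q'\cdot x)_+|\le C\eta^2\delta\le\eta^{3/2}\delta$ in $B_\eta$, provided $\eta$ is small.
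\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2}]
Take $\delta_0\le1$, so that $u\le CR$ in $B_R$. Take $c\le1$ so small that Theorem \ref{t.1} applies and $(R/R_0)^\beta\le\bar\sigma$. A universal radius $r_*\ge4$ is chosen below. If $R\le16r_*$, both conclusions hold trivially with $\psi=0$ and $C$ large, so assume $R>16r_*$.

1. (Lipschitz bound) Let $x\in B_{7R/8}$. Lemma \ref{l.basic}(a) gives $\|\nabla u\|_{\uL^2(B_{R/16}(x))}\le C$. Theorem \ref{t.1}, centered at $x$, carries this bound down to radius $1$, and then $\osc_{B_{1/2}(x)}u\le C$ by Lemma \ref{l.basic}(b). So there is a universal $L$, independent of $r_*$, such that
\begin{equation}\label{e.lip}
\|\nabla u\|_{\uL^2(B_r(x))}\le L,\qquad|u(x)-u(z)|\le L(|x-z|+1)
\end{equation}
for $x,z\in B_{7R/8}$ and $1\le r\le R/16$.

Let $\eta,\bar\delta,C_*$ be the constants of Lemma \ref{l.improve} for this $L$. Given a small universal $\lambda>0$, choose $r_*$ and $\delta_0$ universal and $c=c(d,\Lambda,\beta)$ so that
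\begin{equation}\label{e.lambda}
\delta_0+r_*^{-\omega}+\frac{c^{\alpha}}{1-\eta^\alpha}\le\lambda .
\end{equation}
The constants that multiply $\lambda$ below do not depend on these choices.

2. (Iteration) By \eqref{e.flat} and Corollary \ref{c.nd},
\begin{equation}\label{e.top}
|u(x)-q_0\cdot x|\le C\delta R\qquad\text{for }x\in\overline{\{u>0\}}\cap B_{3R/4}.
\end{equation}
Fix $y\in\Gamma=\partial\{u>0\}\cap B_{3R/4}$. Then $|q_0\cdot y|\le C\delta R$, so
\begin{equation}\label{e.start}
|u(x)-(q_0\cdot(x-y))_+|\le C_4\delta R\qquad\text{in }B_R .
\end{equation}
Define
\[
r_k=\eta^kR/16,\qquad\delta_k=16C_4\eta^{k/2}\delta+C_*\big((r_k/R_0)^\alpha+r_k^{-\omega}\big),
\]
and let $n$ be the last index with $r_n\ge r_*$. By \eqref{e.lambda}, $\sum_{k\le n}\delta_k\le C\lambda\le\bar\delta$. Since $\alpha\le\frac12$, we have $\delta_{k+1}\ge\eta^{1/2}\delta_k$. We claim that for $0\le k\le n$ there is $q_k\in\cS$ with
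\begin{equation}\label{e.iter}
|u(x)-(q_k\cdot(x-y))_+|\le\delta_kr_k\ \text{ in }B_{r_k}(y),\qquad|q_k-q_0|\le C\sum_{j<k}\delta_j\le C\lambda .
\end{equation}
For $k=0$ this follows from \eqref{e.start}. By \eqref{e.lip}, the function $u(y+r_kx)/r_k$ and the correspondingly rescaled coefficients satisfy \eqref{e.H} with $\ep=1/r_k$ and $\sigma=(r_k/R_0)^\beta$. Also $C_*(\sigma+\ep)^\omega\le\delta_k$, because $\alpha\le\beta\omega$. So Lemma \ref{l.improve} leads from $k$ to $k+1$, and the claim follows.

For $r_*\le r\le R/16$, estimate \eqref{e.main} follows from \eqref{e.iter} with $r_{k+1}<r\le r_k$. For $r\ge R/16$ it follows from \eqref{e.start}, and for $1\le r\le r_*$ from \eqref{e.lip}.

3. (The graph) We claim that
\begin{equation}\label{e.cone}
|q_0\cdot(z-y)|\le C\lambda(|z-y|+r_*)\qquad\text{for }y,z\in\Gamma .
\end{equation}
If $|z-y|\ge R/32$, this follows from \eqref{e.top}. Otherwise let $k$ be the last index with $r_k\ge\max\{2|z-y|,r_*\}$, so that $r_k\le C(|z-y|+r_*)$. For $\lambda$ small we have $N\delta_k\le\frac12$. Then \eqref{e.iter} and Corollary \ref{c.nd} at $z$ give $|q_k\cdot(z-y)|\le C\delta_kr_k$. Since $\delta_k+|q_k-q_0|\le C\lambda$, this proves \eqref{e.cone}.

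For $\lambda$ small, \eqref{e.cone} gives $|\nu\cdot(z-y)|\le\frac12(|z-y|+r_*)$, and therefore
\begin{equation}\label{e.cone2}
|\nu\cdot(z-y)|\le|z'-y'|+r_*\qquad\text{for }y,z\in\Gamma .
\end{equation}
For $x\in B_{R/2}$ the points $x^\pm=x'\pm\frac R2\nu$ lie in $B_{3R/4}$. We have $u(x^+)>0$ by \eqref{e.flat} and $u(x^-)=0$ by \eqref{e.top}. In particular $\Gamma$ is not empty. By \eqref{e.cone2} the function
\[
\psi(x')=\inf_{y\in\Gamma}\big(y\cdot\nu+|x'-y'|\big)
\]
is finite and $1$-Lipschitz, and $\psi(z')\le z\cdot\nu\le\psi(z')+r_*$ for all $z\in\Gamma$. If $x\cdot\nu>\psi(x')+r_*$, the segment from $x$ to $x^+$ misses $\Gamma$, so $u(x)>0$. If $x\cdot\nu<\psi(x')$, the segment from $x$ to $x^-$ misses $\Gamma$, so $u(x)=0$. This proves \eqref{e.graph}.
\end{proof}

\end{document}
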